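# Positivity of graded Levi branching coefficients for symplectic and orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouvey's double deformation of weight multiplicities is governed by graded branching coefficients $b_{\nu,\lambda}(p)$, which are conjectured to have nonnegative coefficients when $\lambda$ is dominant. The conjecture, and the cohomology vanishing behind it, are known in type $A$. We prove both for every dominant weight of $Sp_{2n}$ when the Levi subgroup is a product of general linear groups, and for every dominant weight of $SO_N$ when the orthogonal block of the Levi subgroup is larger than its other blocks. For all remaining Levi subgroups of these groups, we prove both outside one hyperplane of weights (two parallel hyperplanes for one family in type $D$).

## 1. Introduction

We work over $\mathbb C$. Let $G$ be a connected reductive group and $B$ a Borel subgroup, with positive roots $R_+$ and Weyl group $W$. Let $P\supset B$ be a parabolic subgroup, with Levi subgroup $L$ and nilradical $\mathfrak u$. Lecouvey [Le] defines
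$$\prod_{\alpha\in R_+\setminus R^L_+}\frac1{1-pe^\alpha}\prod_{\alpha\in R^L_+}\frac1{1-qe^\alpha}=\sum_\beta \mathrm P_{p,q}(\beta)e^\beta,$$
$$K_{\nu,\mu}(p,q)=\sum_{w\in W}\varepsilon(w)\,\mathrm P_{p,q}\bigl(w(\nu+\rho)-\mu-\rho\bigr).$$
His main theorem [Le, Theorem 3.1] is the decomposition
$$K_{\nu,\mu}(p,q)=\sum_{\lambda\ L\text{-dominant}} b_{\nu,\lambda}(p)\,K^L_{\lambda,\mu}(q),\qquad b_{\nu,\lambda}(p):=K_{\nu,\lambda}(p,0), \tag{1}$$
where $K^L$ is Lusztig's $q$-analogue for $L$.

He deduces positivity at $p=1$, and positivity after translating $\nu$ and $\mu$ by a large amount that depends on $\nu$ and $\mu$. Without such a translation, positivity in $p$ is left conditional on the following statement [Le, Conjecture 2.4].

**Conjecture.** If $\nu$ and $\lambda$ are dominant for $G$, then $b_{\nu,\lambda}(p)\in\mathbb N[p]$.

Put $\mathcal L_\lambda=G\times_B\mathbb C_{-\lambda}$. For a $B$-stable subspace $\mathfrak a\subset\mathfrak g$, call $(\mathfrak a,\lambda)$ *acyclic* if
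$$H^i(G/B,\;S^\bullet\mathfrak a^*\otimes\mathcal L_\lambda)=0\quad\text{for all } i>0 .$$
By Bott's theorem, the coefficient of $p^j$ in $b_{\nu,\lambda}(p)$ is the multiplicity of $V(\nu)^*$ in the Euler characteristic of $S^j\mathfrak u^*\otimes\mathcal L_\lambda$; see [P, §3]. Hence acyclicity of $(\mathfrak u,\lambda)$ implies the conjecture for this $\lambda$ and all $\nu$. The question of acyclicity for all dominant $\lambda$ goes back to Broer [B2, 3.16].

### Previous results

* Broer proved acyclicity for $P=B$ and all dominant $\lambda$ [B1], and for any $P$ when $\lambda$ is a dominant character of $P$ [B2]. Hague [H] added further cases, including minimal parabolics and regular dominant weights in type $A$.
* For general $P$, Grauert–Riemenschneider vanishing gives acyclicity when $\lambda+2\rho_L$ is dominant and sufficiently regular; see [H] and [P, Theorem 3.1]. Between consecutive blocks $GL_m$ and $GL_{m'}$ of $L$, this forces the coordinates of $\lambda$ to drop by at least $m+m'-2$.
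* Type $A$ is settled, for all $B$-stable ideals of the nilradical of $B$. Positivity is due to Blasiak–Morse–Pun [BMP] and acyclicity to Kato [Ka]. Grantcharov [G] simplified the parabolic case and proved a generation theorem. These proofs use affine Demazure modules or lattice models specific to type $A$.

To my knowledge, the second item was the best bound available for general $P$ and $\lambda$ in types $B$, $C$ and $D$.

### New results

From now on, $G=Sp_N$, or $G=SO_N$ with $N\ge3$, and $n=\lfloor N/2\rfloor$. Weights are vectors $\lambda\in\mathbb Z^n$ in the usual coordinates, and $\varpi_i=(1^i,0^{n-i})$. Let $P$ be the stabilizer of a standard isotropic flag, so that
$$L=GL_{m_1}\times\dots\times GL_{m_k}\times(Sp_e\text{ or }SO_e),\qquad d=m_1+\dots+m_k\ge1,\qquad e=N-2d .$$
Every proper standard parabolic has this form, up to the diagram automorphism in type $D$.

**Theorem A.** *Let $\lambda$ be dominant. In each of the following cases $(\mathfrak u,\lambda)$ is acyclic, and hence $b_{\nu,\lambda}(p)\in\mathbb N[p]$ for every dominant $\nu$.*

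| Case | Group | Condition on $L$ | Condition on $\lambda$ |
|---|---|---|---|
| (a) | $Sp_N$ | $e=0$ | none |
| (b) | $Sp_N$ | $e>0$ | $\lambda_d>\lambda_{d+1}$ |
| (c) | $SO_N$ | $e>\max_i m_i$ | none |
| (d) | $SO_N$ | $e>0$ | $\lambda_d>0$ |
| (e) | $SO_N$ | $e=0$ | $\lambda_{n-1}+\lambda_n\ge2$ |

Thus the earlier conditions, one at each block boundary and growing with the block sizes, are replaced by at most one condition independent of the rank. In particular, every regular dominant weight is covered for every parabolic of $Sp_{2n}$ and $SO_{2n+1}$, and for every parabolic of $SO_{2n}$ with $e>0$.

The polynomial $K_{\nu,\mu}(p,q)$ itself need not have nonnegative coefficients. For $GL_2\subset Sp_4$, the definition gives $K_{(2,0),0}=p(1+q+q^2)-q^2$. Theorem A gives the following positivity in both variables, uniformly in $\nu$.

**Corollary B.** *Let $t\ge0$. Let $\mu$ be dominant, with $\langle\mu,\alpha^\vee\rangle\ge 2t+2$ for every simple root $\alpha$ that is not a root of $L$. Then for every dominant $\nu$, the coefficient of $p^iq^j$ in $K_{\nu,\mu}(p,q)$ is nonnegative for all $i$ and all $j\le t$.*

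Theorem A follows from a result about more general ideals. Let $V=\mathbb C^N$ have a basis $v_1,\dots,v_N$ with $\langle v_i,v_j\rangle\ne0$ exactly when $i+j=N+1$, and let $B$ be upper triangular. The form identifies $\mathfrak g$ with the symmetric tensors (for $Sp_N$) or the skew tensors (for $SO_N$) in $V\otimes V\cong\operatorname{End}V$. Here $v_i\otimes v_j$ is a multiple of the matrix unit $E_{i,N+1-j}$.

Let $D\subset\{(i,j):i+j\le N\}$ be a symmetric Young diagram, in matrix coordinates. Put
$$\mathfrak a_D=\mathfrak g\cap\operatorname{span}\{v_i\otimes v_j:(i,j)\in D\}.$$
In types $B$ and $C$, these are all the $B$-stable ideals of the nilradical of $B$.

**Theorem C.** *Let $d\ge 1$ be the number of diagonal cells of $D$.*

1. *For $G=Sp_N$, the pair $(\mathfrak a_D,\lambda)$ is acyclic if $\lambda+\varpi_n-\varpi_d$ is dominant.*
2. *For $G=SO_N$, let $d\le r\le n$. Suppose that rows $r+1,\dots,N-r$ of $D$ have equal length and that $\lambda_i=0$ for $i>r$. (Both conditions are vacuous for $r=n$.) Then $(\mathfrak a_D,\lambda)$ is acyclic if $\lambda-\varpi_r$ is dominant.*
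3. *In the setting of part 2, suppose that $r=d$ and that $(2d+2-j,j)\in D$ for $1\le j\le d$. Then it suffices that $\lambda$ be dominant.*

**What is not proved.** The full conjecture is not settled here. I do not treat the exceptional groups, the half-integral weights of spin groups, or the weights omitted from the table.

**Method.** We cut a Young diagram into antidiagonal segments and attach an ideal of minors to each. These ideals form a log canonical boundary whose class is almost anticanonical, and Kawamata–Viehweg vanishing then applies.

Products of minors were used to split $G\times_B\mathfrak u$ in type $A$ by Mehta and van der Kallen [MK]. Controlling such products by antidiagonal terms is an idea from Knutson [Kn]. Comparing $2\rho_G$ with the restriction of $\rho_{GL(V)}$ follows He and Thomsen [HT]. The auxiliary symplectic space in §5 is modelled on Kraft and Procesi [KP].

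## 2. Three standard tools

Divisor classes are written additively, and pullbacks are usually suppressed. We use the relative Kawamata–Viehweg theorem [KMM, Theorem 1-2-3] in the following form. Let $f:Z\to S$ be projective with $Z$ smooth. If $Q$ is an $f$-nef and $f$-big $\mathbb Q$-divisor whose fractional part has simple normal crossing support, then $R^if_*\mathcal O(K_Z+\lceil Q\rceil)=0$ for $i>0$.

**Lemma 1.** *Let $X$ be a smooth variety, projective over an affine variety $S$. Let $I_j$ be finitely many nonzero ideal sheaves, $\chi_j$ divisor classes with $I_j\otimes\mathcal O(\chi_j)$ globally generated, and $\gamma_j>0$ rational numbers. Let $\Lambda$ be a divisor. Assume that:*

* *(i) $(X,\prod I_j^{\gamma_j})$ is log canonical;*
* *(ii) some nonnegative combination of the $\chi_j$ is ample over $S$;*
* *(iii) $\Theta=\Lambda-K_X-\sum\gamma_j\chi_j$ is nef over $S$.*

*Then $H^i(X,\mathcal O(\Lambda))=0$ for $i>0$.*

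*Proof.* Add $\sum\chi_j$ to a large multiple of the class in (ii). This gives a relatively ample class $A=\sum t_j\chi_j$ with all $t_j>0$. Choose a small rational $\epsilon>0$ such that $\gamma_j'=\gamma_j-\epsilon t_j>0$ for all $j$.

Let $\pi:Z\to X$ be a projective log resolution, with $I_j\mathcal O_Z=\mathcal O(-E_j)$. We have $K_{Z/X}\ge0$ and $\gamma'_j<\gamma_j$. So by (i), all coefficients of $K_{Z/X}-\sum\gamma_j'E_j$ exceed $-1$. Its round-up $E$ therefore satisfies $0\le E\le K_{Z/X}$. In particular, $\pi_*\mathcal O(E)=\mathcal O_X$.

The divisor
$$Q=\pi^*(\Lambda-K_X)-\sum\gamma'_jE_j\ \sim_{\mathbb Q}\ \pi^*(\Theta+\epsilon A)+\sum\gamma_j'(\pi^*\chi_j-E_j)$$
is nef and big over both $X$ and $S$, and $K_Z+\lceil Q\rceil=\pi^*\Lambda+E$. Vanishing over $X$ gives
$$H^i(X,\mathcal O(\Lambda))=H^i(Z,\mathcal O(\pi^*\Lambda+E)).$$
Vanishing over the affine variety $S$ shows that this is zero for $i>0$. ∎

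**Lemma 2.** *Give the variables of a homogeneous polynomial $f$ on $\mathbb C^m$ positive integer weights. Suppose that the part of $f$ of lowest weight is a nonzero multiple of a monomial with all exponents at most $2$. Then $(\mathbb C^m,\frac12\operatorname{div}f)$ is log canonical.*

*Proof.* Rescaling the variables according to their weights gives a family $f_t$ in which $f_0$ is the lowest part and $f_t$ is equivalent to $f$ for $t\neq0$. Lower semicontinuity of the log canonical threshold [La, §9.5.D] gives $\operatorname{lct}_0(f)\ge\operatorname{lct}_0(f_0)\ge\frac12$. So the pair is log canonical near $0$. By homogeneity it is log canonical everywhere. ∎

**Lemma 3.** *Let $A_1,\dots,A_s$ and $\chi_1,\dots,\chi_s$ be divisor classes with $\chi_i\in\mathbb Q_{>0}A_i+\sum_{j<i}\mathbb QA_j$. Then some nonnegative combination of the $\chi_i$ equals $\sum u_iA_i$ with all $u_i>0$.*

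*Proof.* Use induction on $s$. Add $\chi_s$ to a large multiple of the combination found for $s-1$. ∎

## 3. Minors attached to a Young diagram

Let $V,V'$ be vector spaces of dimensions $N,N'$. Let $Y$ be a smooth projective variety with complete flags of subbundles $F_\bullet\subset V\otimes\mathcal O_Y$ and $F'_\bullet\subset V'\otimes\mathcal O_Y$. Put
$$H_i=c_1(F_i^*),\qquad H'_j=c_1(F_j'^*),\qquad \Sigma=\sum_{i=1}^{N-1}H_i,\qquad\Sigma'=\sum_{j=1}^{N'-1}H'_j .$$
The classes $H_i$ and $H'_j$ are globally generated, and $H_0=H_N=H'_0=H'_{N'}=0$.

For a Young diagram $D\subset[1,N]\times[1,N']$, consider the subbundle
$$\mathcal M_D=\sum_{(i,j)\in D}F_i\otimes F'_j\ \subset\ V\otimes V'\otimes\mathcal O_Y .$$
In local frames adapted to the flags, a point of its total space is a matrix $x=(x_{ij})$ supported on $D$.

**Segments.** Join $(i,j)$ to $(i+1,j-1)$ whenever $j>1$ and $(i+1,j)\in D$. Both cells then lie in $D$. The connected components of this graph on $D$ are called *segments*. Each has the form
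$$\sigma=\{(a,c'),(a+1,c'-1),\dots,(a',c)\},\qquad s=a'-a+1=c'-c+1 .$$

Call its lower end *closed* if $(a'+1,c)\notin D$, and its upper end *closed* if $(a,c'+1)\notin D$. Let $\eta_\sigma=1$ if the lower end is closed, and $\eta_\sigma=0$ otherwise. Define $\eta'_\sigma$ in the same way for the upper end.

On the total space of $\mathcal M_D$, let $\bar x$ be the image of the tautological section in $(V/F_{a-1})\otimes(V'/F'_{c-1})$. Let $I_\sigma$ be the ideal of $s\times s$ minors of $\bar x$, and put
$$\chi_\sigma=H_{a-1}-\eta_\sigma H_{a'}+H'_{c-1}-\eta'_\sigma H'_{c'} . \tag{2}$$

Define a list $\mathscr I(D)$ of pairs $(I,\chi)$, with repetitions allowed, consisting of:

* $(I_\sigma,\chi_\sigma)$ for each segment $\sigma$;
* $(\mathcal O,H_i)$ for each $1\le i<N$ such that row $i+1$ of $D$ is empty;
* $(\mathcal O,H'_j)$ for each $1\le j<N'$ such that column $j+1$ of $D$ is empty.

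**Proposition 4.**

1. *For each $(I,\chi)\in\mathscr I(D)$, the sheaf $I\otimes\mathcal O(\chi)$ is globally generated.*
2. *The sum of the classes in $\mathscr I(D)$ is $c_1(\mathcal M_D)+\Sigma+\Sigma'$.*
3. *Give $x_{ij}$ the weight $ij$. In adapted frames, $I_\sigma$ contains a homogeneous polynomial $f_\sigma$ whose part of lowest weight is $\pm\prod_{(i,j)\in\sigma}x_{ij}$.*
4. *Let $1\le i<N$, and let $\ell$ be the length of row $i+1$. Then some class in $\mathscr I(D)$ lies in*
$$H_i+\sum_{l>i}\mathbb ZH_l+\sum_{j\le\ell}\mathbb ZH'_j .$$
*If $\ell>0$, one can take the class of the segment with upper end $(i+1,\ell)$. The same holds with rows and columns exchanged.*

*Proof.* (1) Wedging with $\det F_{a-1}$ makes $\bigwedge^s(V/F_{a-1})$ a subbundle of $\bigwedge^{a'}V\otimes\mathcal O(H_{a-1})$.

If the lower end is closed, then $x_{ij}=0$ for $i>a'$ and $j\ge c$. In that case we may replace $V/F_{a-1}$ by its subbundle $F_{a'}/F_{a-1}$, whose $s$-th exterior power is $\mathcal O(H_{a-1}-H_{a'})$. The same reasoning applies to the second tensor factor.

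Thus $\bigwedge^s\bar x$ is a section of a subbundle of a direct sum of copies of $\mathcal O(\chi_\sigma)$. Its components generate $I_\sigma\otimes\mathcal O(\chi_\sigma)$. For the unit ideals the claim is clear.

(2) The cell $(i,j)$ contributes $H_{i-1}-H_i+H'_{j-1}-H'_j$ to $c_1(\mathcal M_D)$. Along a segment these terms telescope to $H_{a-1}-H_{a'}+H'_{c-1}-H'_{c'}$. Hence
$$\sum_\sigma\chi_\sigma=c_1(\mathcal M_D)+\sum_\sigma(1-\eta_\sigma)H_{a'}+\sum_\sigma(1-\eta'_\sigma)H'_{c'} .$$
By maximality of segments, the lower ends that are not closed are exactly the cells $(i,1)$ for which row $i+1$ is nonempty. Together with the pairs $(\mathcal O,H_i)$, they contribute $\Sigma$. The upper ends and the pairs $(\mathcal O,H'_j)$ contribute $\Sigma'$ in the same way.

(3) Let $f_\sigma$ be the minor on rows $[a,a']$ and columns $[c,c']$. By the rearrangement inequality, the decreasing bijection $\tau:[a,a']\to[c,c']$ is the unique minimizer of $\sum i\,\tau(i)$. Its graph is $\sigma\subset D$.

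(4) If $\ell=0$, use $(\mathcal O,H_i)$. Otherwise $(i+1,\ell)$ is the upper end of a segment. That segment has $a=i+1$ and $c'=\ell$, so the claim follows from formula (2). The whole construction is symmetric under transposition. ∎

The varieties $X$ below are total spaces of subbundles of trivial bundles over $Y$. Each is therefore projective over a vector space. Ample and nef classes on $Y$ pull back to relatively ample and relatively nef classes on $X$.

## 4. The symplectic case

We prove Theorem C(1). Let $Y=G/B$ be the variety of complete flags with $F_{N-i}=F_i^\perp$. Take $V'=V$ and $F'=F$. Then $H_{N-i}=H_i$, and $H_i$ is the class of $\mathcal L_{\varpi_i}$ for $i\le n$. Also
$$-K_Y=2(H_1+\dots+H_n)=\Sigma+H_n. \tag{3}$$

The variety $X=G\times_B\mathfrak a_D$ is the total space of the bundle $\mathcal A$ of symmetric tensors in $\mathcal M_D$. Restrict the ideals of $\mathscr I(D)$ to $X$, and give each the exponent $\frac12$. We check the hypotheses of Lemma 1 for $\Lambda=c_1(\mathcal L_\lambda)$.

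(i) The weights $ij$ are symmetric in $i$ and $j$, so Proposition 4(3) remains valid on symmetric matrices. In particular the restricted ideals are nonzero. The lowest part of $\prod_\sigma f_\sigma$ is
$$\pm\prod_{i\le d}x_{ii}\prod_{(i,j)\in D,\ i<j}x_{ij}^2 .$$
By Lemma 2, the principal ideals $(f_\sigma)$ with exponents $\frac12$ give a log canonical pair. So do the larger ideals $I_\sigma$.

(ii) For $1\le i\le n$, row $N-i+1$ of $D$ has length at most $i-1$. Apply Proposition 4(4) to the index $N-i$. Since $H_l=H_{N-l}$, we obtain a class in $H_i+\sum_{j<i}\mathbb ZH_j$. Lemma 3 now gives an ample combination.

(iii) Counting the diagonal cells separately gives $c_1(\mathcal A)=\frac12c_1(\mathcal M_D)-H_d$. We have $K_X=K_Y-c_1(\mathcal A)$. By Proposition 4(2) and formula (3),
$$K_X+\tfrac12\sum_{\mathscr I(D)}\chi=K_Y+H_d+\Sigma=H_d-H_n .$$
So $\Theta$ is the class of $\mathcal L_{\lambda+\varpi_n-\varpi_d}$, which is nef by hypothesis.

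Lemma 1 gives $H^{>0}(X,\mathcal L_\lambda)=0$. Since $X\to Y$ is affine, $(\mathfrak a_D,\lambda)$ is acyclic. ∎

## 5. The orthogonal case

We prove Theorem C(2) and C(3). Two changes are needed. We let the middle of the flag be non-isotropic, which moves the loss of positivity to the index $r$. And since odd principal minors of a skew matrix vanish, we obtain $\mathfrak a_D$ from a space of rectangular matrices.

### Step 1. A different base

Let $Y_1$ be the variety of complete flags $F_\bullet$ in $V$ with $F_{N-i}=F_i^\perp$ for $i\le r$. If $N=2r$, take the component containing the standard flag. Let $\mathcal A$ be the bundle on $Y_1$ of skew tensors in $\sum_{(i,j)\in D}F_i\otimes F_j$.

If $r=n$, then $Y_1=G/B$. If $r<n$, both $Y_1$ and $G/B$ are bundles of flag varieties over the variety $Y_0$ of isotropic flags $F_1\subset\dots\subset F_r$. The condition on the rows of $D$ says that $\mathcal A$ does not depend on $F_i$ for $r<i<N-r$. So $\mathcal A$ and $\mathcal L_\lambda$ come from $Y_0$. By the projection formula, in either case it suffices to prove
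$$H^{>0}(Y_1,S^\bullet\mathcal A^*\otimes\mathcal L_\lambda)=0. \tag{4}$$

On $Y_1$ we have $H_{N-i}=H_i$ for $i\le r$. For $r<i<N-r$, let $\Delta_i$ be the divisor of the discriminant of the form on $F_i/F_r$. Its class is $2(H_i-H_r)$.

The variety $Y_1$ is a tower. For $i=1,\dots,r$, one chooses $F_i/F_{i-1}$ in a quadric of dimension $N-2i$ in $\mathbb P(F_{i-1}^\perp/F_{i-1})$. One then chooses a complete flag in $F_r^\perp/F_r$. All the bundles $F_i^\perp/F_i$ have trivial determinant, so
$$-K_{Y_1}=\sum_{i\le r}(N-2i)(H_i-H_{i-1})+2\sum_{r<i<N-r}(H_i-H_r).$$
The first sum equals $2\sum_{i<r}H_i+(N-2r)H_r$. Both for $N>2r$ and for $N=2r$, it follows that
$$-K_{Y_1}-\tfrac12\sum_i\Delta_i=\Sigma-H_r. \tag{5}$$

### Step 2. Rectangular matrices

Let $V'$ be a symplectic space with basis $v'_1,\dots,v'_{2d}$. Normalize it so that $\langle v'_{2d+1-i},v'_i\rangle=1$ for $i\le d$, and $\langle v'_i,v'_j\rangle=0$ for $i+j\ne2d+1$. Let $Y_2$ be the flag variety of $Sp(V')$.

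Let $\ell_i$ be the length of row $i$ of $D$. Since $\ell_i\le d$ for $i>d$, the numbers
$$\ell'_i=2d+1-i\quad(i\le d),\qquad \ell'_i=\ell_i\quad(i>d)$$
are the row lengths of a Young diagram $D'\subset[1,N]\times[1,2d]$. For $\phi=\sum v_i\otimes\phi_i\in V\otimes V'$, define a skew matrix by $x(\phi)_{ij}=\langle\phi_i,\phi_j\rangle$.

**Lemma 5.** *The map $\phi\mapsto x(\phi)$ sends the space of matrices supported on $D'$ onto $\mathfrak a_D$.*

*Proof.* Suppose $i\le j$ and $(i,j)\notin D$. Then $j>d$ and $\ell_j<i$. Whether $i\le d$ or $i>d$, we get $\ell'_i+\ell'_j\le2d$. Hence $x(\phi)_{ij}=0$.

Conversely, given $x\in\mathfrak a_D$, put
$$\phi_i=v'_{2d+1-i}+\tfrac12\sum_{l\le d}x_{li}v'_l\quad(i\le d),\qquad \phi_i=\sum_{l\le d}x_{li}v'_l\quad(i>d).$$
Then $\phi$ is supported on $D'$ and $x(\phi)=x$. ∎

Let $X$ be the total space of $\mathcal M_{D'}$ over $Y=Y_1\times Y_2$, and let $\tau:X\to Y_1$ be the projection.

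**Lemma 6.** *The sheaf $S^\bullet\mathcal A^*$ is a direct summand of $\tau_*\mathcal O_X$.*

*Proof.* Let $\tilde B\subset GL(V)$ be the upper triangular group. Let $R$ be the ring of global functions on the fibre of $\tau$ over the standard flag. The two sheaves are associated with the $\tilde B$-modules $\mathbb C[\mathfrak a_D]$ and $R$.

The fibre is irreducible and projective over $V\otimes V'$. So $R$ is a domain, finite over $\mathbb C[V\otimes V']$. As $Sp(V')$ is reductive, $R^{Sp(V')}$ is finite over $\mathbb C[V\otimes V']^{Sp(V')}$.

By the first fundamental theorem of invariant theory, the last ring is generated by the functions $x(\phi)_{ij}$. By Lemma 5, its image in $R$ is $\mathbb C[\mathfrak a_D]$. This ring is normal, so the normalized field trace is a retraction $R^{Sp(V')}\to\mathbb C[\mathfrak a_D]$.

Composing with the Reynolds operator gives a retraction $R\to\mathbb C[\mathfrak a_D]$. Both maps commute with $\tilde B$. ∎

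### Step 3. Vanishing on $X$

Take the ideals of $\mathscr I(D')$ with exponent $1$. Take also the ideals $\mathcal O(-\Delta_i)$, with classes $\Delta_i$ and exponent $\frac12$. We check the hypotheses of Lemma 1 for $\Lambda=c_1(\mathcal L_\lambda)$.

(i) Log canonicity can be checked on the bundle of bases adapted to both flags, which is smooth and surjective over $X$. This bundle maps to the space of pairs $(\phi,y)$, where $\phi$ is a matrix supported on $D'$ and $y$ is the Gram matrix of the basis vectors of $V$ numbered $r+1,\dots,N-r$.

This map is smooth. Indeed, $\phi$ is a free coordinate, and changing those basis vectors by $GL_{N-2r}$ acts transitively on nondegenerate symmetric matrices.

The $\Delta_i$ are defined by the leading principal minors $\delta_1,\dots,\delta_{N-2r-1}$ of $y$. Give $y_{ij}$ the weight $ij$. The lowest part of $\delta_s$ is $\pm\prod_{i+j=s+1}y_{ij}$. Hence the lowest part of
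$$\prod_\sigma f_\sigma(\phi)^2\ \prod_s\delta_s(y)$$
is, up to sign, a monomial with exponents at most $2$. Lemma 2 gives (i).

(ii) Order the classes as
$$H_1,H'_1,H_2,H'_2,\dots,H_d,H'_d,\ H_{d+1},\dots,H_r,\ H_{r+1},\dots,H_{N-r-1}.$$
The corresponding Plücker maps embed $Y$, so any combination of these classes with positive coefficients is ample. The following classes satisfy the hypothesis of Lemma 3.

* For $i\le r$, row $N-i+1$ of $D'$ has length at most $\min(i-1,d)$. Proposition 4(4), at the index $N-i$, gives $H_i$ plus a combination of earlier classes.
* For $j\le d$, column $2d-j+1$ of $D'$ has length $j$. The column form of Proposition 4(4), at the index $2d-j$, gives a class in $H'_j+\sum_{l<j}\mathbb ZH'_l+\sum_{i\le j}\mathbb ZH_i$.
* For $r<i<N-r$, use $\Delta_i=2H_i-2H_r$.

(iii) By formula (3), $-K_{Y_2}=\Sigma'+H'_d$. Combining this with formula (5) and Proposition 4(2) gives
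$$\Theta=\Lambda-K_X-\sum_{\mathscr I(D')}\chi-\tfrac12\sum_i\Delta_i=\Lambda-H_r+H'_d. \tag{6}$$
This is nef under the hypothesis of Theorem C(2).

Now assume instead the hypothesis of Theorem C(3). The cells $(2d+2-j,j)$ for $j\le d$ lie in $D'$, and $\ell'_{d+1}=d$. Therefore
$$\sigma_0=\{(d+1,d),(d+2,d-1),\dots,(2d,1)\}$$
is a segment of $D'$. Its upper end is closed and its lower end is not. So $\chi_{\sigma_0}=H_d-H'_d$.

Delete $\sigma_0$ from the list. Condition (i) persists. So does (ii): the segments used there have their upper end in a row numbered at least $N-d+1>d+1$, or their lower end in a column numbered more than $d$. Since $r=d$, formula (6) becomes $\Theta=\Lambda$, which is nef.

In both cases, Lemma 1 gives $H^{>0}(X,\mathcal L_\lambda)=0$.

### Step 4. Descent

For an affine open set $U\subset Y_1$, the variety $\tau^{-1}(U)$ is projective over the affine variety $U\times(V\otimes V')$. The data of Step 3 restrict to it and still satisfy Lemma 1. Hence $R^i\tau_*\mathcal L_\lambda=0$ for $i>0$. It follows that
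$$H^i(Y_1,\tau_*\mathcal O_X\otimes\mathcal L_\lambda)=H^i(X,\mathcal L_\lambda)=0\qquad(i>0).$$
By Lemma 6 this implies (4). Theorem C is proved. ∎

## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Divide $[1,N]$ into consecutive blocks of sizes $m_1,\dots,m_k,e,m_k,\dots,m_1$. Then $\mathfrak u=\mathfrak a_D$, where
$$D=\{(i,j):\ j\text{ lies in an earlier block than }N+1-i\}.$$
This diagram is symmetric and has $d$ diagonal cells. Its rows $d+1,\dots,N-d$ have equal length.

*Cases (a) and (b).* The weight $\lambda+\varpi_n-\varpi_d$ is dominant, so Theorem C(1) applies.

*Case (d).* In type $D$, changing the sign of the last coordinate preserves $P$, because $e>0$. So we may assume $\lambda_n\ge0$. Let $r$ be the number of nonzero coordinates of $\lambda$. Then $r\ge d$ and $\lambda-\varpi_r$ is dominant, so Theorem C(2) applies.

*Case (e).* The weight $\lambda-\varpi_n$ is dominant for $D_n$. Apply Theorem C(2) with $r=n$.

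*Case (c).* By case (d) we may assume $\lambda_d=0$, so that $\lambda_i=0$ for $i\geq d$. For $j\le d$, the cell $(2d+2-j,j)$ lies in $D$ exactly when $j$ lies in an earlier block than $j+e-1$. This holds because every $m_i\le e-1$. So Theorem C(3) applies. ∎

**Proof of Corollary B.** Since $\mu$ is $L$-dominant, Lusztig's polynomials $K^L_{\lambda,\mu}(q)$ lie in $\mathbb N[q]$. By (1), it suffices to prove $b_{\nu,\lambda}(p)\in\mathbb N[p]$ whenever $q^j$ occurs in $K^L_{\lambda,\mu}(q)$ for some $j\le t$.

In that case, the definition of $K^L$ gives $\lambda+\rho=w(\mu+\beta+\rho)$, where $w\in W_L$ and $\beta$ is a sum of $j$ positive roots of $L$.

Let $\alpha$ be a simple root that is not a root of $L$. Then $w^{-1}\alpha^\vee-\alpha^\vee$ is a nonnegative combination of simple coroots. In classical types, a root pairs with a coroot to at least $-2$. Hence
$$\langle\lambda+\rho,\alpha^\vee\rangle=\langle\mu+\rho+\beta,\,w^{-1}\alpha^\vee\rangle\ \ge\ \langle\mu+\rho,\alpha^\vee\rangle-2j .$$
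So $\langle\lambda,\alpha^\vee\rangle\ge2$ for every such $\alpha$. As $\lambda$ is also $L$-dominant, it is dominant and falls under case (a), (b), (d) or (e) of Theorem A. ∎
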